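\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{hyp}[theo]{Assumptions}
\theoremstyle{definition}
\newtheorem{exe}[theo]{Example}
\newtheorem{nb}[theo]{Remark}
\newtheorem{open}{Open Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Ideal flows with bounded residence time]{On eventual compactness and nonlinear stability of ideal flows with bounded residence time}
\author{Claude}
\date{Autonomous unpublished manuscript}

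\begin{abstract}
We study the three-dimensional incompressible Euler equations when the velocity is prescribed on the inlet of a vessel and its normal component on the outlet. Consider any smooth steady flow whose particles cross the vessel in time at most $T_\star$. We prove that the linearized semigroup is compact for $t>T_\star$, and that its normal modes decide the nonlinear stability. If all modes are damped, small perturbations give global classical solutions which return exponentially fast to the steady flow. If one mode grows, the flow is unstable in the energy norm. No symmetry and no smallness of the steady vorticity is required. As applications, source and sink flows in any spherical shell are stable, and strongly swirling source flows in an annulus are unstable.\\
\noindent\textbf{Keywords:} Euler equations; Inflow and outflow; Boundary operators; Eventual compactness; Linearization principle.
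\end{abstract}

\maketitle

\section{Introduction}

An ideal incompressible fluid which enters a vessel $\Omega$ through $\Gamma_-$ and leaves it through $\Gamma_+$ is described by
\begin{subequations}\label{1}
\begin{equation}\label{1a}
\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0\qquad\text{in }\Omega,
\end{equation}
with initial datum
\begin{equation}\label{1b}
u(0)=U+w_0,
\end{equation}
under the \emph{inflow--outflow boundary conditions}
\begin{equation}\label{1c}
u=U\quad\text{on }\Gamma_-,\qquad u\cdot n=U\cdot n\quad\text{on }\Gamma_+.
\end{equation}
\end{subequations}
Here $n$ is the outward unit normal and $U$ is the steady flow whose stability is in question. The following hypotheses are in force throughout.

\begin{hyp}\label{hyp}\
\begin{enumerate}
\item $\Omega$ is a bounded connected open subset of $\R^3$, $\R^2\times\T$ or $\T^2\times\R$, with $C^\infty$ boundary.
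\item $U\in C^\infty(\overline\Omega)$ is a steady solution of \eqref{1a}, and $U_n:=U\cdot n$ does not vanish on $\partial\Omega$. We set $\Gamma_\pm=\{\pm U_n>0\}$.
\item Followed backwards, the streamline through any $x\in\overline\Omega$ reaches $\Gamma_-$ after a finite time $\vartheta(x)$.
\end{enumerate}
\end{hyp}

By transversality the age $\vartheta$ is smooth on $\overline\Omega$, and
\begin{equation}\label{eq:age}
U\cdot\nabla\vartheta=1,\qquad \vartheta_{|\Gamma_-}=0,\qquad T_\star:=\max\vartheta<\infty.
\end{equation}
The fluid is therefore renewed in time $T_\star$. Perturbations are nevertheless not simply washed away, because \eqref{1c} does not prescribe the vorticity of the entering fluid. This vorticity is created at the inlet by the pressure, which depends on the whole flow. The resulting feedback can destabilize even an irrotational flow.

Two basic questions arise. Does \eqref{1} have global classical solutions near $U$? Is the stability of $U$ decided by its normal modes, as in Lyapunov's first method? We answer the second question affirmatively outside the marginal case. This answers the first one for every spectrally stable flow.

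\subsection{Related literature}
The conditions \eqref{1c} are those which survive when the viscosity tends to zero in the Navier--Stokes equations with Dirichlet data \cite{TW}. Local solvability of \eqref{1} goes back to Kazhikhov, see \cite[Chapter 4]{AKM}. It was developed by Petcu \cite{Petcu} and by Gie, Kelliher and Mazzucato \cite{GKM}. The idea of computing the inlet vorticity from the pressure comes from these works. Global solvability for plane flows close to a uniform stream is also attributed to Kazhikhov. For general data it is open even in the plane, and we know of no earlier global result for three-dimensional perturbations in \eqref{1}.

More is known for plane flows when the inlet \emph{vorticity} is prescribed, which removes the feedback. Yudovich \cite{Yud} proved global solvability in that case. Morgulis and Yudovich \cite{MY} recognized the role of washing out in the spectral and stability theory of such flows, and Morgulis \cite{Mor} obtained nonlinear asymptotic stability for a class of them.

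For the conditions \eqref{1c}, the stability studies we know are analyses of normal modes of particular flows. Ilin and Morgulis \cite{IM} discovered that a swirling source flow between two cylinders has growing modes when the swirl is strong; see also Kerswell \cite{Ker}.

The situation in a closed vessel is quite different. Conservation of energy forbids asymptotic stability, and the linearized group has an essential spectrum generated by short waves \cite{Vis}. Results deducing nonlinear from spectral instability typically require the growing mode to dominate a rate of stretching \cite{FSV,BGS,LZ}.

Our starting point lies in kinetic theory. Lods and Mokhtar-Kharroubi \cite{LMK}, in the line of J\"orgens \cite{Jor}, proved that free transport with a diffuse wall and speeds bounded away from zero is eventually compact. Their argument combines two facts. Transport with zero incoming data vanishes after a finite time, and the boundary operator which regenerates the incoming data has compactness properties. We show that the vorticity in \eqref{1} has the same structure, with the pressure in the role of the diffuse wall.

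\subsection{Our contribution}
Fix $q\in(3,\infty)$, write $\|\cdot\|_k$ for the norm of $W^{k,q}(\Omega)$, and set
$$E^k=\{w\in W^{k,q}(\Omega;\R^3):\ \dv w=0,\ w\cdot n=0\text{ on }\partial\Omega\},$$
$$E^2_0=\{w\in E^2:\ w_{|\Gamma_-}=0\}.$$
Let $\PP$ be the Leray projection. For $\e\in\{0,1\}$ consider
\begin{equation}\label{eq:w}
\partial_tw+\PP F_\e(w)=0,\qquad F_\e(w)=U\cdot\nabla w+w\cdot\nabla U+\e\,w\cdot\nabla w.
\end{equation}
A \emph{solution} on $[0,T]$ is a function $w\in C([0,T];E^2_0)\cap C^1([0,T];E^1)$ satisfying \eqref{eq:w}. For $\e=1$, $u=U+w$ is then a classical solution of \eqref{1}. The case $\e=0$ is the linearized problem. Since $\partial_tw$ vanishes on $\Gamma_-$, a solution takes its values in the set of \emph{compatible data}
$$\D_\e=\{w\in E_0^2:\ \PP F_\e(w)=0\text{ on }\Gamma_-\}.$$
The set $\D_0$ is a Banach space. Near the origin, $\D_1$ is a graph over $\D_0$ (Lemma \ref{lem:graph}). Finally, let $\Sigma$ be the set of $\lambda\in\mathbb C$ for which
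\begin{equation}\label{eq:mode}
\lambda w+\PP F_0(w)=0
\end{equation}
has a nonzero solution in the complexification of $E^2_0$. Such solutions are the \emph{normal modes}.

\begin{theo}\label{theo:main}
Under Assumptions \ref{hyp} the following hold.
\begin{enumerate}
\item The linearized problem defines a $C_0$-semigroup $(S(t))_{t\ge0}$ on $\D_0$, and
$$S(t)\text{ is compact for every }t>T_\star.$$
The spectrum of its generator is $\Sigma$. Each half-plane $\{\re\lambda\ge r\}$ contains finitely many points of $\Sigma$, all of finite algebraic multiplicity.
\item Suppose that $\Sigma\subset\{\re\lambda<0\}$, and let $\gamma>0$ be such that $\Sigma\subset\{\re\lambda<-\gamma\}$. There are $\delta,C>0$ such that, for every $w_0\in\D_1$ with $\|w_0\|_2\le\delta$, problem \eqref{1} has a unique global solution, and
$$\|u(t)-U\|_{W^{2,q}}\le Ce^{-\gamma t}\|w_0\|_{W^{2,q}}\qquad\forall t\ge0.$$
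\item Suppose that $\Sigma$ meets $\{\re\lambda>0\}$. There are $c,C>0$ and nonzero data $w_0\in\D_1$, arbitrarily small in $W^{2,q}$, whose solutions exist up to a time $t\le C\,|\log\|w_0\|_2|$ at which
$$\|u(t)-U\|_{L^2}\ge c.$$
\end{enumerate}
\end{theo}

\begin{nb}
Replacing $U$ by $MU$ multiplies both $\delta$ and $\gamma$ by $M$. A stable flow with a large enough flux thus damps compatible perturbations of any given size. The proofs also apply to plane flows, viewed as fields on $\Omega'\times\T$ which are independent of $x_3$ and have no third component.
\end{nb}

The hypotheses of (2) and (3) are verified for several families of flows in Section \ref{sec:exam}. The theorem does not cover large data, or the marginal case where the rightmost points of $\Sigma$ are purely imaginary.

Let us describe the proof. With $\zeta=\curl w$, the inlet condition becomes
$$\zeta_{|\Gamma_-}=\HH_\e w,$$
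where the linear part $\HH_0$ of the boundary operator is compact. In \cite{LMK}, compactness is passed from the boundary to the semigroup by a series expansion and Laplace inversion. Two obstacles prevent us from doing the same. In three dimensions the vorticity equation contains a nonlocal interior term which is not compact. Moreover, the nonlinearity loses a derivative.

We use instead an estimate with the weight $e^{-K\vartheta}$. Weights decreasing along the flow are classical in boundary stabilization, see for instance \cite{Cor}. Here $K$ is arbitrary and the leading constant is independent of it. The result is
\begin{equation}\label{eq:key}
\|w(t)\|_2\le C_\star e^{-\gamma(t-T_\star)}\|w(0)\|_2+C_\gamma\sup_{0\le s\le t}e^{-\gamma(t-s)}\|w(s)\|_{L^2}
\end{equation}
for every $\gamma>0$, with $C_\star$ independent of $\gamma$. Letting $\gamma\to\infty$ gives eventual compactness. Since \eqref{eq:key} also holds for small nonlinear solutions, the comparison with the linearized problem need only be made in $L^2$, where the loss of a derivative is harmless.

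\subsection{Notations}
We set $\xi=\curl U$. The tangential part of a vector $a$ on $\partial\Omega$ is $a_\tau$. The letter $C$ denotes constants depending only on $\Omega$, $U$ and $q$; further dependence is shown by a subscript.

\subsection{Organization of the paper}
Section \ref{sec:prel} collects the elliptic and transport estimates. Section \ref{sec:H} studies the boundary operator. Estimate \eqref{eq:key} and Theorem \ref{theo:main} are proved in Section \ref{sec:main}. Section \ref{sec:exam} contains examples and open problems. Appendix \ref{app} proves local existence in the form we need.

\section{Preliminary results}\label{sec:prel}

\subsection{Functional setting}
Let $\QQ=I-\PP$. Thus $\QQ G=\nabla\varphi$, where $\Delta\varphi=\dv G$ in $\Omega$ and $\partial_n\varphi=G\cdot n$ on $\partial\Omega$. By elliptic regularity, $\PP$ and $\QQ$ are bounded on $W^{k,q}$ for all $k\ge0$. Recall that $W^{1,q}$ is an algebra and that $W^{2,q}$ embeds compactly in $C^1(\overline\Omega)$.

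We use the div--curl estimate \cite{BB}: if $v\in W^{1,q}$ is tangent to $\partial\Omega$ and $\curl v,\dv v\in W^{1,q}$, then $v\in W^{2,q}$ and
\begin{equation}\label{eq:divcurl}
\|v\|_2\le C\big(\|\curl v\|_1+\|\dv v\|_1+\|v\|_1\big).
\end{equation}
We also use the identities
\begin{equation}\label{eq:green}
\int_\Omega\curl A\cdot\nabla\varphi=\int_{\partial\Omega}(n\times A)\cdot\nabla\varphi
\end{equation}
and, with $u=U+\e w$ and $\zeta=\curl w$,
\begin{equation}\label{eq:lamb}
F_\e(w)=\zeta\times u+\xi\times w+\nabla\big(U\cdot w+\tfrac\e2|w|^2\big).
\end{equation}

\begin{lemme}\label{lem:ehr}
Let $\mathsf K$ be a compact operator from a closed subspace of $W^{k,q}$ into a Banach space. For every $\eta>0$ there is $C_\eta$ such that
$$\|\mathsf Kw\|\le\eta\|w\|_k+C_\eta\|w\|_{L^2}.$$
\end{lemme}
\begin{proof}
Otherwise there are $w_j$ with $\|w_j\|_k=1$, $\|w_j\|_{L^2}\to0$ and $\|\mathsf Kw_j\|>\eta$. By reflexivity $w_j\rightharpoonup0$, so $\mathsf Kw_j\to0$, a contradiction.
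\end{proof}

\begin{lemme}\label{lem:energy}
Let $u,u'\in C([0,T];C^1(\overline\Omega))$ with $\dv u=0$ and $u\cdot n=U_n$. If $z\in C([0,T];E_0^2)\cap C^1([0,T];E^1)$ satisfies
$$\partial_tz+\PP(u\cdot\nabla z+z\cdot\nabla u')=g,$$
then, with $\sigma=\sup|\nabla u'|$,
$$\|z(t)\|_{L^2}\le e^{\sigma t}\Big(\|z(0)\|_{L^2}+\int_0^t\|g\|_{L^2}\dd s\Big).$$
In particular, solutions of \eqref{eq:w} are determined by their initial data.
\end{lemme}
\begin{proof}
Multiply by $z$. Since $z=0$ on $\Gamma_-$, one has $\int_\Omega(u\cdot\nabla z)\cdot z=\frac12\int_{\Gamma_+}U_n|z|^2\ge0$, and Gronwall's lemma applies. The difference of two solutions $w,w'$ satisfies the equation with $u=U+\e w$, $u'=U+\e w'$ and $g=0$.
\end{proof}

\subsection{About the transport equation}
Consider
\begin{equation}\label{eq:tr}
\partial_t\zeta+u\cdot\nabla\zeta=f,\qquad\zeta(0)=\zeta_0,\qquad\zeta_{|\Gamma_-}=h.
\end{equation}
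For $K\ge0$ we set
$$\rho=e^{-K\vartheta},\qquad Z=(|\zeta|^2+|\nabla\zeta|^2)^{1/2},\qquad N(t)=\|\rho Z(t)\|_{L^q}.$$

\begin{lemme}\label{lem:tr}
Let $u$ and $\nabla u$ be continuous on $[0,T]\times\overline\Omega$, with $\dv u=0$ and $u\cdot n=U_n$. Let $f\in L^q(0,T;W^{1,q})$, $\zeta_0\in W^{1,q}$ and $h\in W^{1,q}((0,T)\times\Gamma_-)$, with $h(0)=\zeta_0$ on $\Gamma_-$. Then \eqref{eq:tr} has a solution in $C([0,T];W^{1,q})$, which is unique in $L^\infty(0,T;W^{1,q})$. In the sense of distributions,
\begin{multline}\label{eq:trest}
\frac{\mathrm d}{\mathrm dt}N^q+qK\int_\Omega(u\cdot\nabla\vartheta)(\rho Z)^q\\
\le C_u\Big(N^q+\big\|\rho(|f|+|\nabla f|)\big\|_{L^q}^q+\mathcal B^q\Big),
\end{multline}
where
$$\mathcal B=\|h\|_{W^{1,q}(\Gamma_-)}+\|\partial_th\|_{L^q(\Gamma_-)}+\|f\|_{L^q(\Gamma_-)}.$$
The constant $C_u$ depends on $u$ only through $\sup(|u|+|\nabla u|)$, and does not depend on $K$.
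\end{lemme}
\begin{proof}
Uniqueness follows from the $L^2$ energy inequality. Suppose first that $f,\zeta_0,h$ are smooth. The flow of $u$ is $C^1$ and transversal to $\partial\Omega$. Each backward characteristic ends on $\{t=0\}$ or on $\Gamma_-$, and we define $\zeta$ by integrating along it. This function is $C^1$ up to each side of the hypersurface swept by the characteristics issued from $\{0\}\times\Gamma_-$. It is continuous across that hypersurface, because $h(0)=\zeta_0$. Hence it is Lipschitz and belongs to $C([0,T];W^{1,q})$.

Along almost every characteristic,
$$(\partial_t+u\cdot\nabla)Z\le|\nabla u|Z+|f|+|\nabla f|.$$
On $\Gamma_-$ we have $\rho=1$ and $U_n\partial_n\zeta=f-\partial_th-u_\tau\cdot\nabla h$, so that $\|Z\|_{L^q(\Gamma_-)}\le C_u\mathcal B$. Integrate $(\partial_t+u\cdot\nabla)(\rho Z)^q$ over $\Omega$, discard the flux through $\Gamma_+$, and use Young's inequality. This gives \eqref{eq:trest}.

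General data are limits of smooth compatible data: approximate $\zeta_0$ and $h$ separately, and lift into $\Omega$ the mismatch, which tends to zero in $W^{1-1/q,q}(\Gamma_-)$. By \eqref{eq:trest} with $K=0$, the corresponding solutions converge in $C([0,T];W^{1,q})$. The integrated form of \eqref{eq:trest} passes to the limit.
\end{proof}

\section{General properties of the boundary operator $\HH$}\label{sec:H}

\subsection{A useful representation of the inlet vorticity}
Fix a smooth function $\chi$ equal to $1$ near $\Gamma_-$ and to $0$ near $\Gamma_+$. For $w\in E^2$, or $w\in E^1$ if $\e=0$, set
$$G_\e(w)=F_\e(w)-\curl(\chi\,w\times U).$$
Since $\curl(w\times U)=U\cdot\nabla w-w\cdot\nabla U$, we have
\begin{equation}\label{eq:cancel}
G_0(w)=2\,w\cdot\nabla U\qquad\text{near }\Gamma_-,
\end{equation}
an expression which contains no derivative of $w$. Moreover $n\times(w\times U)=U_nw$ on $\partial\Omega$, so \eqref{eq:green} gives
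\begin{equation}\label{eq:corr}
\int_\Omega\curl(\chi\,w\times U)\cdot\nabla\varphi=\int_{\Gamma_-}U_n\,w\cdot\nabla\varphi.
\end{equation}
We define the tangent field $\HH_\e w$ on $\Gamma_-$ by
\begin{equation}\label{eq:H}
U_n\,\HH_\e w=n\times\big(\QQ G_\e(w)-\xi\times w\big).
\end{equation}

\begin{lemme}\label{lem:bc}
Let $w\in E_0^2$. Then $\QQ G_\e(w)=\QQ F_\e(w)$, and on $\Gamma_-$
\begin{equation}\label{eq:bc}
\PP F_\e(w)=U_n\partial_nw-\QQ G_\e(w).
\end{equation}
Moreover, $w\in\D_\e$ if and only if $\curl w=\HH_\e w$ on $\Gamma_-$.
\end{lemme}
\begin{proof}
The first claim follows from \eqref{eq:corr}. Since $w$ vanishes on $\Gamma_-$, we have there $F_\e(w)=U_n\partial_nw$ and $\curl w=n\times\partial_nw$. This gives \eqref{eq:bc}, and then
$$n\times\PP F_\e(w)=U_n(\curl w-\HH_\e w).$$
The last claim follows because $\PP F_\e(w)$ is tangent to $\Gamma_-$.
\end{proof}

\subsection{Compactness}

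\begin{propo}\label{prop:H}
For $k=1,2$,
\begin{equation}\label{eq:gain}
\|\QQ G_0(w)\|_{W^{k-1/q,q}(\Gamma_-)}\le C\|w\|_k\qquad\forall w\in E^k,
\end{equation}
and $\HH_0:E^k\to W^{k-1,q}(\Gamma_-)$ is compact. Furthermore $\HH_\e w=\HH_0w+\e\mathsf B(w,w)$, where $\mathsf B$ is bilinear, symmetric, and satisfies
\begin{equation}\label{eq:B}
\|\mathsf B(v,w)\|_{W^{k-1,q}(\Gamma_-)}\le C\|v\|_2\|w\|_k,\qquad k=1,2.
\end{equation}
\end{propo}
\begin{proof}
Write $\QQ G_0(w)=\nabla\varphi$ with $\varphi$ of mean zero. Then $\|\varphi\|_k\le C\|w\|_k$. By \eqref{eq:cancel}, the $W^{k,q}$ norm of $G_0(w)$ in a collar of $\Gamma_-$ is at most $C\|w\|_k$. Local regularity for the Neumann problem bounds $\varphi$ in $W^{k+1,q}$ on a smaller collar. Taking traces gives \eqref{eq:gain}. Hence $\HH_0$ is bounded into $W^{k-1/q,q}(\Gamma_-)$, which embeds compactly in $W^{k-1,q}(\Gamma_-)$.

The quadratic part is given by $U_n\mathsf B(v,w)=n\times\QQ(w\cdot\nabla v)$. The field $w\times v$ is normal on $\partial\Omega$, so $\QQ\curl(w\times v)=0$ by \eqref{eq:green}. This is the symmetry of $\mathsf B$. The case $k=1$ of \eqref{eq:B} follows from $\|w\cdot\nabla v\|_1\le C\|w\|_1\|v\|_2$. For $k=2$, note that
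$$\dv(w\cdot\nabla v)=\sum_{i,j}\partial_iw_j\,\partial_jv_i,\qquad(w\cdot\nabla v)\cdot n=-(w\cdot\nabla n)\cdot v.$$
These Neumann data lie in $W^{1,q}(\Omega)$ and $W^{2-1/q,q}(\partial\Omega)$ respectively. Therefore $\|\QQ(w\cdot\nabla v)\|_2\le C\|v\|_2\|w\|_2$.
\end{proof}

The same gain of regularity describes the compatible data.

\begin{lemme}\label{lem:graph}
There is a bounded projection $\mathsf J$ of $E_0^2$ onto $\D_0$ such that
\begin{equation}\label{eq:J}
\|w-\mathsf Jw\|_2\le C\|w\|_2^2\qquad\forall w\in\D_1.
\end{equation}
Every sufficiently small $\bar w\in\D_0$ equals $\mathsf Jw$ for some $w\in\D_1$ with $\|w\|_2\le2\|\bar w\|_2$.
\end{lemme}
\begin{proof}
Let $Y$ be the space of tangent fields in $W^{1-1/q,q}(\Gamma_-)$. Define $\mathsf C,\mathsf N:E^2_0\to Y$ as the traces on $\Gamma_-$ of $\PP F_0(w)$ and $\PP(w\cdot\nabla w)$. Then $\D_\e=\{\mathsf Cw+\e\mathsf N(w)=0\}$.

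We construct a right inverse of $\mathsf C$. For $g\in Y$, the trace theorem provides $A\in W^{3,q}(\Omega)\subset C^2(\overline\Omega)$, depending linearly and continuously on $g$, with
$$A=\partial_nA=0,\qquad\partial_n^2A=g\times n/U_n\qquad\text{on }\Gamma_-.$$
Let $\kappa\in C_c^\infty(\R)$ equal $1$ near $0$, and set $\mathsf L_\eta g=\curl(\kappa(\vartheta/\eta)A)$. For small $\eta$ this field belongs to $E^2_0$, and $U_n\partial_n\mathsf L_\eta g=g$ on $\Gamma_-$.

Since $|A|\le C\vartheta^2\|g\|_Y$ and $|\nabla A|\le C\vartheta\|g\|_Y$, the field $\mathsf L_\eta g$ is bounded in $C^1$ by $C\|g\|_Y$. It is supported in a layer of width $C\eta$, so $\|\mathsf L_\eta g\|_1\le C\eta^{1/q}\|g\|_Y$. By \eqref{eq:bc} and \eqref{eq:gain},
$$\|\mathsf C\mathsf L_\eta-I\|_{Y\to Y}\le C\eta^{1/q}.$$
For a fixed small $\eta$, the operator $\mathsf R=\mathsf L_\eta(\mathsf C\mathsf L_\eta)^{-1}$ is thus a bounded right inverse of $\mathsf C$.

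Put $\mathsf J=I-\mathsf R\mathsf C$. On $\D_1$ we have $\mathsf Jw=w+\mathsf R\mathsf N(w)$, which gives \eqref{eq:J}. For small $\bar w\in\D_0$, the equation $w=\bar w-\mathsf R\mathsf N(w)$ is solved by contraction in the ball of radius $2\|\bar w\|_2$. Its solution lies in $\D_1$ and satisfies $\mathsf Jw=\bar w$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Local solvability}
The following statement is proved in Appendix \ref{app}.

\begin{propo}\label{prop:local}
There are $T_1,C_1>0$ with the following property. If $w_0\in\D_\e$ and $\e C_1\|w_0\|_2\le1$, then \eqref{eq:w} has a unique solution on $[0,T_1]$ with $w(0)=w_0$, and $\|w(t)\|_2\le C_1\|w_0\|_2$.
\end{propo}

Solutions stay in $\D_\e$, so the proposition can be iterated. For $\e=0$ it defines the $C_0$-semigroup $(S(t))_{t\ge0}$ on $\D_0$. For $\e=1$ and any $T$, all sufficiently small $w_0\in\D_1$ give solutions on $[0,T]$ with
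\begin{equation}\label{eq:apriori}
\sup_{[0,T]}\|w\|_2\le C_T\|w_0\|_2.
\end{equation}
The difference $z=w-S(\cdot)\mathsf Jw_0$ solves $\partial_tz+\PP F_0(z)=-\PP(w\cdot\nabla w)$. Lemma \ref{lem:energy} and \eqref{eq:J} therefore give
\begin{equation}\label{eq:compare}
\sup_{0\le t\le T}\|w(t)-S(t)\mathsf Jw_0\|_{L^2}\le C_T\|w_0\|_2^2.
\end{equation}

\subsection{Useful decay estimates}

\begin{propo}\label{prop:key}
There is $C_\star>0$ with the following property. For every $\gamma>0$ there are $C_\gamma,\delta_\gamma>0$ such that any solution of \eqref{eq:w} on $[0,T]$ with $\e\sup_{[0,T]}\|w\|_2\le\delta_\gamma$ satisfies \eqref{eq:key} for all $t\in[0,T]$.
\end{propo}
\begin{proof}
Fix $K\ge1$ and assume that $\e\|w\|_2\le\delta\le1$ on $[0,T]$, where $\delta$ will depend on $K$. Constants denoted by $C$ are independent of $K$. By \eqref{eq:lamb} and Lemma \ref{lem:bc}, $\zeta=\curl w$ solves \eqref{eq:tr} with
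$$u=U+\e w,\qquad f=\zeta\cdot\nabla u+\xi\cdot\nabla w-w\cdot\nabla\xi,\qquad h=\HH_\e w.$$
We estimate the terms of \eqref{eq:trest}.

\emph{Step 1: recovering the velocity.} Apply \eqref{eq:divcurl} to $\rho w$. Every term in which a derivative falls on $\rho$ contains at most one derivative of $w$. Hence
\begin{equation}\label{eq:wdc}
\|\rho\nabla^2w\|_{L^q}\le CN+C_K\|w\|_1.
\end{equation}
Since $\rho\ge e^{-KT_\star}$, absorbing $\|w\|_1$ by Lemma \ref{lem:ehr} gives
\begin{equation}\label{eq:recover}
\|w\|_2\le Ce^{KT_\star}N+C_K\|w\|_{L^2}.
\end{equation}

\emph{Step 2: the interior terms.} The fields $\e w$ and $\e\nabla w$ are bounded by $C$. Thus, pointwise,
$$|f|+|\nabla f|\le C(|\nabla^2w|+|\nabla w|+|w|).$$
We use \eqref{eq:wdc}, and then Lemma \ref{lem:ehr} and \eqref{eq:recover} to bound $C_K\|w\|_1$ by $N+C_K'\|w\|_{L^2}$. This yields
\begin{equation}\label{eq:int}
\big\|\rho(|f|+|\nabla f|)\big\|_{L^q}\le CN+C_K\|w\|_{L^2}.
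\end{equation}

\emph{Step 3: the boundary terms.} The equation gives $\|\partial_tw\|_1\le C\|w\|_2$ and $\|\partial_tw\|_{L^2}\le C\|w\|_1$. We also have
$$\partial_th=\HH_0\partial_tw+2\e\mathsf B(w,\partial_tw),\qquad\|f\|_{L^q(\Gamma_-)}\le C\|w\|_{C^1}.$$
Apply Lemma \ref{lem:ehr} to the compact operators of Proposition \ref{prop:H}, and to the embeddings of $W^{2,q}$ in $W^{1,q}$ and $C^1$. Together with \eqref{eq:B}, this gives for every $\eta>0$
$$\mathcal B\le(\eta+C\delta)\|w\|_2+C_\eta\|w\|_{L^2}.$$
Choosing $\eta$ and $\delta$ small in terms of $K$, we deduce from \eqref{eq:recover} that
\begin{equation}\label{eq:bdry}
\mathcal B\le N+C_K\|w\|_{L^2}.
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:age}, $Ku\cdot\nabla\vartheta\ge K-CK\delta\ge K-1$ after decreasing $\delta$. Insert \eqref{eq:int} and \eqref{eq:bdry} in \eqref{eq:trest}. We find a constant $C_0$, independent of $K$, such that
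$$\frac{\mathrm d}{\mathrm dt}N^q+q(K-C_0)N^q\le C_K\|w\|_{L^2}^q.$$
Take $K=\gamma+C_0+1$. Since $N(0)\le C\|w(0)\|_2$, Gronwall's lemma gives
$$N(t)\le Ce^{-\gamma t}\|w(0)\|_2+C_K\sup_{0\le s\le t}e^{-\gamma(t-s)}\|w(s)\|_{L^2}.$$
Estimate \eqref{eq:key} now follows from \eqref{eq:recover}, with $C_\star=Ce^{(C_0+1)T_\star}$.
\end{proof}

\subsection{Eventual compactness}

\begin{proof}[Proof of Theorem \ref{theo:main} (1)]
Let $t>T_\star$. By Proposition \ref{prop:key} and Lemma \ref{lem:energy}, for every $\gamma>0$,
$$\|S(t)w\|_2\le C_\star e^{-\gamma(t-T_\star)}\|w\|_2+C_{\gamma,t}\|w\|_{L^2}\qquad\forall w\in\D_0.$$
Any sequence in the unit ball of $\D_0$ has a subsequence $(w_j)$ which is Cauchy in $L^2$. Then
$$\limsup_{i,j\to\infty}\|S(t)(w_i-w_j)\|_2\le2C_\star e^{-\gamma(t-T_\star)}.$$
Letting $\gamma\to\infty$ shows that $S(t)$ is compact.

We recall the spectral theory of eventually compact semigroups \cite[Section V.3]{EN}. The spectrum of the generator consists of eigenvalues of finite algebraic multiplicity, with finitely many in each half-plane $\{\re\lambda\ge r\}$. Moreover, if $\Pi$ is the spectral projection associated with those in $\{\re\lambda>r\}$, then
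\begin{equation}\label{eq:split}
\|S(t)(I-\Pi)\|\le C_{r,r'}\,e^{r't}\qquad\forall r'>r,\ t\ge0.
\end{equation}
If $w$ is an eigenvector for $\lambda$, then $e^{\lambda t}w$ solves the linearized problem, so \eqref{eq:mode} holds. Conversely, a normal mode $w$ belongs to the complexification of $\D_0$, and $S(t)w=e^{\lambda t}w$ by uniqueness. The spectrum is therefore $\Sigma$.
\end{proof}

\subsection{Nonlinear decay and growth}

\begin{proof}[Proof of Theorem \ref{theo:main} (2)]
By part (1) and \eqref{eq:split}, there is $\gamma'>\gamma$ with $\|S(t)\|\le C_{\gamma'}e^{-\gamma't}$. Fix $T>0$. If $w_0\in\D_1$ is small enough, \eqref{eq:apriori} allows us to apply Proposition \ref{prop:key} on $[0,T]$ with exponent $\gamma'$. Bounding $\|w(s)\|_{L^2}$ by \eqref{eq:compare}, we obtain
$$\|w(T)\|_2\le C_2e^{-\gamma'T}\|w_0\|_2+C_T\|w_0\|_2^2,$$
where $C_2$ is independent of $T$. Choose $T$ with $C_2e^{-\gamma'T}\le\frac12e^{-\gamma T}$, and then $\delta$ small. For $\|w_0\|_2\le\delta$ we get
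$$\|w(T)\|_2\le e^{-\gamma T}\|w_0\|_2.$$
Since $w(T)\in\D_1$, the argument can be repeated on each interval $[jT,(j+1)T]$. The intermediate times are covered by \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} (3)]
We use an invariant cone. Let $\Pi$ be the spectral projection associated with $\Sigma\cap\{\re\lambda>0\}$. It is real, nonzero and of finite rank. Set $\Pi'=\Pi\mathsf J$ on $E^2_0$, and let $a>0$ be smaller than the real parts of all these eigenvalues. By \eqref{eq:split} and linear algebra, for $0\le s\le T$,
$$\|S(s)(I-\Pi)\|\le C_ae^{as/2},\qquad\|S(s)\Pi'w_0\|_2\le C_ae^{-a(T-s)}m,$$
where $m=\|S(T)\Pi'w_0\|_2$.

Fix $T$ and let $w_0\to0$ in $\D_1$. Proposition \ref{prop:key} with $\gamma=1$, together with \eqref{eq:compare}, gives
\begin{equation}\label{eq:cone1}
\|w(T)\|_2\le C_3\big(m+e^{aT/2}\|w_0\|_2\big)+o(\|w_0\|_2),
\end{equation}
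where $C_3\ge1$ is independent of $T$. The field $z=w(T)-S(T)\mathsf Jw_0$ is $O(\|w_0\|_2)$ in $W^{2,q}$ and $O(\|w_0\|_2^2)$ in $L^2$. Lemma \ref{lem:ehr}, applied to the finite rank operator $\Pi'$, shows that
\begin{equation}\label{eq:cone2}
\|\Pi'w(T)-S(T)\Pi'w_0\|_2=\|\Pi'z\|_2=o(\|w_0\|_2).
\end{equation}

Consider the cone
$$\mathcal C=\{w\in\D_1:\ \|w\|_2\le4C_3\|\Pi'w\|_2\}.$$
For $w_0\in\mathcal C$ we have $\|w_0\|_2\le4C_3\|\Pi'w_0\|_2\le4C_3C_ae^{-aT}m$. We may therefore fix $T$ so large that, on $\mathcal C$,
$$e^{aT/2}\|w_0\|_2\le m/2,\qquad\|\Pi'w_0\|_2\le m/4.$$
By \eqref{eq:cone1} and \eqref{eq:cone2}, there is $\delta>0$ such that $\|w(T)\|_2\le2C_3m$ and $\|\Pi'w(T)\|_2\ge m/2$ whenever $w_0\in\mathcal C$ and $\|w_0\|_2\le\delta$. For such data,
$$w(T)\in\mathcal C\qquad\text{and}\qquad\|\Pi'w(T)\|_2\ge2\|\Pi'w_0\|_2.$$

Lemma \ref{lem:graph}, applied to small elements of the range of $\Pi$, shows that $\mathcal C$ contains arbitrarily small nonzero data. For these, there is a first $j\le C|\log\|w_0\|_2|$ with $\|w(jT)\|_2>\delta$. The solution exists up to time $jT$, and $w(jT)\in\mathcal C$. On $\mathcal C$, Lemma \ref{lem:ehr} gives
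$$\|w\|_2\le4C_3\|\Pi'w\|_2\le\tfrac12\|w\|_2+C\|w\|_{L^2}.$$
Hence $\|w(jT)\|_{L^2}\ge\delta/(2C)$.
\end{proof}

\section{Examples and open problems}\label{sec:exam}

\begin{exe}[Flows across a channel]
Let $\Omega=\T^2\times(0,L)$. \emph{There is $c_\Omega>0$ such that every smooth steady flow with}
$$b:=\min U_3>0,\qquad\sigma:=\sup|\nabla U|\le c_\Omega b$$
\emph{satisfies the hypothesis of Theorem \ref{theo:main} (2).} This covers uniform streams at any angle. It also covers the parallel flows $(M+W(x_1,x_2))e_3$, for any smooth profile $W$ and $M$ large.

To prove it, let $\lambda w+F_0(w)+\nabla\pi=0$ be a normal mode with $\re\lambda\ge0$, where $\pi$ has mean zero. In this example norms are those of $L^2(\Omega)$ and constants depend only on $\Omega$. Multiplying by the conjugate $\bar w$, and then by $(L-x_3)\bar w$, we get
$$\frac12\int_{\Gamma_+}U_3|w|^2\le\sigma\|w\|^2,\qquad\frac b2\|w\|^2\le L\sigma\|w\|^2+\|\pi\|\,\|w\|.$$
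Since $F_0(w)=2w\cdot\nabla U+\curl(w\times U)$, identity \eqref{eq:green} gives
$$\int_\Omega\nabla\pi\cdot\nabla\varphi=-2\int_\Omega(w\cdot\nabla U)\cdot\nabla\varphi-\int_{\Gamma_+}U_3\,w\cdot\nabla\varphi.$$
Take $-\Delta\varphi=\bar\pi$ with $\partial_n\varphi=0$, so that $\|\varphi\|_{H^2}\le C\|\pi\|$. Using $\max U_3\le b+C\sigma$, we obtain $\|\pi\|\le C(\sigma+\sqrt{b\sigma})\|w\|$. Thus $b\le C(\sigma+\sqrt{b\sigma})$, which is impossible if $c_\Omega$ is small.
\end{exe}

The next two flows are irrotational. Let $\beta\in C^2(\overline\Omega)$ be constant along streamlines, and set $A=e^{-\lambda\vartheta}\beta\,\nabla\vartheta$. By \eqref{eq:age},
\begin{equation}\label{eq:pot}
\lambda A+\curl A\times U=-\nabla(e^{-\lambda\vartheta}\beta).
\end{equation}
Moreover $\curl A=-n\times\nabla\beta/U_n$ on $\Gamma_-$, because $\nabla\vartheta=n/U_n$ there.

\begin{exe}[Sources and sinks]
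Let $\Omega=\{R_1<|x|<R_2\}\subset\R^3$ and $U=\pm x/|x|^3$. \emph{For all radii and both signs, Theorem \ref{theo:main} (2) applies.}

Let $w$ be a normal mode with $\re\lambda\ge0$ and pressure $\pi$. By Lemma \ref{lem:bc} and \eqref{eq:gain}, $\pi_{|\Gamma_-}$ is of class $C^2$. Let $\beta$ be its extension which is constant along rays. The fields $\curl w$ and $\curl A$ agree on $\Gamma_-$. By \eqref{eq:pot} they both solve $\lambda\zeta+U\cdot\nabla\zeta=\zeta\cdot\nabla U$, so they coincide. As $\Omega$ is simply connected, $w=A-\nabla\phi$. Since $w$ and $A_\tau$ vanish on $\Gamma_-$, we may take $\phi=0$ there.

Let $Y$ be a real spherical harmonic of degree $\ell\ge1$. Let $\varphi=g(r)Y$ be harmonic, with $g=1$ and $g'=0$ on $\Gamma_+$. Both $w$ and $\nabla\phi$ are orthogonal to $\nabla\varphi$. Hence
$$0=\int_\Omega A\cdot\nabla\varphi=\pm\Big(\int_{\mathbb S^2}\beta Y\Big)\int_0^{T_\star}e^{-\lambda t}k(t)\dd t,$$
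where $k(t)$ is the value of $|r^2g'(r)|$ on the sphere $\{\vartheta=t\}$. From $(r^2g')'=\ell(\ell+1)g$ we see that $k'<0$ and $k(T_\star)=0$.

The last integral is positive if $\lambda=0$. If $\lambda\ne0$, its product with $\lambda$ equals
$$\int_0^{T_\star}(1-e^{-\lambda t})\,|k'(t)|\dd t,$$
which has positive real part. So $\beta$ is orthogonal to every such $Y$, and is constant. Then $w$ is a gradient belonging to $E^2$, that is, $w=0$, a contradiction.
\end{exe}

\begin{exe}[Swirling sources]
In cylindrical coordinates let $\Omega=\{1<r<R\}\times\T$ and $U=(e_r+\Lambda e_\theta)/r$. \emph{For large $\Lambda$, Theorem \ref{theo:main} (3) applies.} The linear instability is that of Ilin and Morgulis \cite{IM}; we include a short verification. The nonlinear conclusion comes from our theorem.

Here $\vartheta=(r^2-1)/2$. Take $\beta=e^{i\theta}r^{-i\Lambda}$ and
$$w=\PP A=A-\nabla(\phi(r)e^{i\theta}).$$
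By \eqref{eq:pot} and \eqref{eq:lamb}, $w$ solves \eqref{eq:mode}, and $\curl w\ne0$. It vanishes on $\Gamma_-$ exactly when $\phi(1)=0$. Testing against the gradient of the harmonic function $(r+R^2/r)e^{-i\theta}$ turns this condition into
$$\Delta(\lambda):=\int_0^{T_\star}e^{-\lambda t}\,r^{-i\Lambda}\Big(\frac{R^2}r-r\Big)\dd t=0,\qquad r=\sqrt{1+2t}.$$
Put $\lambda=-i\Lambda+\mu\sqrt\Lambda$ and $t=s/\sqrt\Lambda$. By dominated convergence, as $\Lambda\to\infty$ and locally uniformly in $\re\mu>0$,
$$\frac{\sqrt\Lambda\,\Delta(\lambda)}{R^2-1}\longrightarrow\int_0^\infty e^{-\mu s+is^2}\dd s=\frac{\sqrt\pi}2\,e^{i\pi/4}e^{z^2}\operatorname{erfc}z,\qquad z=\frac{\mu e^{i\pi/4}}2.$$
The function $\operatorname{erfc}$ has zeros with $\pi/2<\arg z<3\pi/4$, the first being $z\approx-1.3548+1.9915\,i$ \cite[\S7.13]{NIST}. They correspond to $\re\mu>0$. By Hurwitz's theorem, $\Delta$ has a zero with positive real part for all large $\Lambda$.
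\end{exe}

We close with three questions which our results leave unanswered.

\begin{open}
Are plane solutions of \eqref{1} global for large data? The quadratic term $\mathsf B$ can amplify the vorticity at the inlet, so the usual maximum principle gives no bound.
\end{open}

\begin{open}
When a pair of eigenvalues crosses the imaginary axis, does a time-periodic solution bifurcate? Theorem \ref{theo:main} provides the spectral separation needed for a Hopf theorem, but not the smoothness of the flow map.
\end{open}

\begin{open}
Does Theorem \ref{theo:main} extend to pipes, where the inlet meets an impermeable wall along an edge?
\end{open}

\appendix

\section{Proof of Proposition \ref{prop:local}}\label{app}

The scheme is in the spirit of \cite{AKM,GKM}. We first solve a problem in which the condition $w_{|\Gamma_-}=0$ is replaced by $\curl w=\HH_\e w$, and then recover the original condition. Uniqueness is contained in Lemma \ref{lem:energy}.

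Let $m=\|w_0\|_2$ and assume that $\e C_1m\le1$. Let $\mathcal X$ be the set of Lipschitz maps $v:[0,T_1]\to E^1$ such that
$$v(0)=w_0,\qquad\|v(t)\|_2\le C_1m,\qquad\|\partial_tv(t)\|_1\le C_1'm.$$
The constants $C_1\ge1$, $C_1'$ and $T_1$ are chosen below. The set $\mathcal X$ is nonempty, convex and compact in $C([0,T_1];E^1)$. By interpolation it is also compact in $C([0,T_1];C^1(\overline\Omega))$.

\emph{Step 1: the linear problem.} For $v\in\mathcal X$ put $u=U+\e v$, so that $\|u\|_2\le C$. Consider
\begin{equation}\label{eq:lin}
\begin{gathered}
\partial_t\zeta+u\cdot\nabla\zeta=\zeta\cdot\nabla u+\xi\cdot\nabla v-v\cdot\nabla\xi,\\
\zeta(0)=\curl w_0,\qquad\zeta_{|\Gamma_-}=h:=\HH_\e v.
\end{gathered}
\end{equation}
The data are compatible by Lemma \ref{lem:bc}. Proposition \ref{prop:H} gives
$$\|h\|_{W^{1,q}(\Gamma_-)}+\|\partial_th\|_{L^q(\Gamma_-)}\le C(C_1+C_1')m.$$
Since $\|\zeta\cdot\nabla u\|_1\le C\|\zeta\|_1$, Lemma \ref{lem:tr} with $K=0$ and Picard iteration yield a solution $\zeta\in C([0,T_1];W^{1,q})$. It is unique in $L^\infty(0,T_1;W^{1,q})$ by the $L^2$ energy inequality. If $T_1^{1/q}(C_1+C_1')\le1$, then \eqref{eq:trest} gives
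\begin{equation}\label{eq:zb}
\|\zeta(t)\|_1\le Cm,
\end{equation}
with $C$ independent of $C_1$ and $C_1'$.

\emph{Step 2: $\zeta$ is divergence free.} Set $V=\zeta\times u+\xi\times v$ and $D=\dv\zeta$. Then \eqref{eq:lin} reads
\begin{equation}\label{eq:cons}
\partial_t\zeta+\curl V=-Du.
\end{equation}
On $\Gamma_-$ the field $h$ is tangent and $u\cdot n=U_n$. Hence, by \eqref{eq:H},
\begin{equation}\label{eq:V}
n\times V=U_nh+n\times(\xi\times v)=n\times\QQ G_\e(v).
\end{equation}
Let $\varphi$ be smooth and vanish near $\Gamma_+$ and near $t=T_1$. Since $\QQ G_\e(v)$ is a gradient, \eqref{eq:green} and \eqref{eq:V} give $\int_\Omega\curl V\cdot\nabla\varphi=0$. Test \eqref{eq:cons} against $\nabla\varphi$, using $\zeta\cdot n=0$ on $\Gamma_-$ and $D(0)=0$. We obtain
$$\int_0^{T_1}\!\!\int_\Omega D\,(\partial_t\varphi+u\cdot\nabla\varphi)=0.$$
By density, this holds for all Lipschitz $\varphi$ vanishing on $\Gamma_+$ and at $t=T_1$. Integrating along forward characteristics, we can choose such a $\varphi$ with $\partial_t\varphi+u\cdot\nabla\varphi$ equal to any given test function. Therefore $D=0$.

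\emph{Step 3: the fixed point.} Define
$$w(t)=w_0-\int_0^t\PP V\dd s.$$
By \eqref{eq:cons}, $\curl w=\zeta$. From \eqref{eq:zb} and \eqref{eq:divcurl},
$$\|\partial_tw\|_1\le C(1+C_1)m,\qquad\|w\|_2\le C\big(1+T_1(1+C_1)\big)m.$$
Choose first $C_1$ large, then $C_1'=C(1+C_1)$, and finally $T_1$ small. Then $v\mapsto w$ maps $\mathcal X$ into itself.

This map is continuous. Indeed, let $v_j\to v$ in $\mathcal X$. The corresponding $\zeta_j$ are bounded in $L^\infty(0,T_1;W^{1,q})$ and their time derivatives are bounded in $L^\infty(0,T_1;L^q)$. They are thus relatively compact for uniform convergence. Also $\HH_\e v_j\to\HH_\e v$ in $C([0,T_1];L^q(\Gamma_-))$. Every limit point of $(\zeta_j)$ solves \eqref{eq:lin}, and so equals $\zeta$. It follows that $w_j\to w$ in $C([0,T_1];L^q)$, hence in the compact set $\mathcal X$.

Schauder's theorem gives a fixed point $w$. By \eqref{eq:lamb} it satisfies \eqref{eq:w}. By \eqref{eq:divcurl} and the continuity of $\zeta$, it belongs to $C([0,T_1];E^2)\cap C^1([0,T_1];E^1)$.

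\emph{Step 4: recovering the inlet condition.} Put $\psi=U\cdot w+\frac\e2|w|^2$ and $\nabla\phi=\QQ\curl(\chi\,w\times U)$. Then
$$\partial_tw=-V-\nabla\psi+\QQ G_\e(w)+\nabla\phi.$$
By \eqref{eq:V}, $w\cdot\partial_tw=w\cdot\nabla(\phi-\psi)$ on $\Gamma_-$. We multiply by $|U_n|=-U_n$ and use \eqref{eq:corr} with $\varphi=\phi$:
\begin{equation}\label{eq:slip}
\frac12\frac{\mathrm d}{\mathrm dt}\int_{\Gamma_-}|U_n||w|^2=-\int_\Omega|\nabla\phi|^2-\int_{\Gamma_-}|U_n|\,w\cdot\nabla\psi.
\end{equation}
On $\Gamma_-$ the fields $w$, $U_\tau$ and $\zeta$ are all tangent. Consequently
$$(w\cdot\nabla w)\cdot U_\tau-(U_\tau\cdot\nabla w)\cdot w=\zeta\cdot(w\times U_\tau)=0.$$
Moreover $(w\cdot\nabla w)\cdot n=-(w\cdot\nabla n)\cdot w$, and $\e\nabla w$ is bounded. Hence
$$w\cdot\nabla\psi=\tfrac12U_\tau\cdot\nabla|w|^2+O(|w|^2)\qquad\text{on }\Gamma_-.$$
After an integration by parts on the closed surface $\Gamma_-$, the right-hand side of \eqref{eq:slip} is at most $C\int_{\Gamma_-}|U_n||w|^2$. Since $w_0=0$ on $\Gamma_-$, Gronwall's lemma shows that $w(t)\in E^2_0$ for all $t\in[0,T_1]$. This completes the proof. \qed

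\end{document}
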